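\documentclass[10pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsfonts,enumerate}
\usepackage{mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\NW}{NW}
\DeclareMathOperator{\Rec}{R}
\DeclareMathOperator{\Crec}{CR}

\begin{document}
\title{On linear subshifts and their annihilators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $G$ be a group and let $K$ be a field.
Ceccherini-Silberstein, Coornaert, and Phung proved that $K[G]$ is one-sided Noetherian exactly when
all linear subshifts over $G$ whose alphabet is a finite-dimensional $K$-vector space are of finite type.
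We give a one-page proof, based on the classical duality between configurations and local linear forms.
It applies twice the fact that a vector outside a subspace can be separated from it by a linear form,
and it needs no inverse limits, compactness, or countability.
The same two lemmas yield short proofs of their theorems on limit sets and nilpotency of linear cellular automata,
now for all groups and all linear subshifts.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Fix a group $G$, a field $K$, and a finite-dimensional $K$-vector space $A$.
The maps $x \colon G \to A$, called \emph{configurations}, form a vector space $A^G$,
on which $G$ acts by $(gx)(h) \coloneqq x(g^{-1}h)$.
We give $A$ the discrete topology and $A^G$ the product topology.
A \emph{linear subshift} is a closed $G$-invariant vector subspace $\Sigma \subset A^G$.
It is \emph{of finite type} if it is equal to
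\[
\Sigma(D,P) \coloneqq \{x \in A^G : (g^{-1}x)\vert_D \in P \text{ for all } g \in G\}
\]
for some finite $D \subset G$ and some $P \subset A^D$, and $D$ is then a \emph{memory set} for $\Sigma$.
Following \cite{ccp}, the group $G$ is \emph{of $K$-linear Markov type} when, whatever the finite-dimensional
alphabet $A$, each linear subshift of $A^G$ is of finite type.
\par
Inversion in $G$ extends to an anti-automorphism of $K[G]$, so this algebra is left Noetherian
if and only if it is right Noetherian; one calls it \emph{one-sided Noetherian} in that case.
Our purpose is to give a simple proof of the following theorem of Ceccherini-Silberstein, Coornaert, and Phung
\cite[Corollary~1.2 and Theorem~1.3]{ccp}.

\begin{theorem}
\label{t:main}
For any group $G$, any field $K$, and any nonzero finite-dimensional $K$-vector space $A$,
the following are equivalent:
\begin{enumerate}[\rm (a)]
\item $K[G]$ is one-sided Noetherian;
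\item all linear subshifts of $A^G$ are of finite type;
\item all decreasing sequences of linear subshifts of $A^G$ are eventually constant.
\end{enumerate}
In particular, {\rm (a)} holds if and only if $G$ is of $K$-linear Markov type.
\end{theorem}

In \cite{ccp}, the equivalence of (b) and (c) is obtained from a Mittag-Leffler lemma applied to a doubly indexed
inverse system. The implication (a) $\implies$ (c) uses annihilators in the algebra of linear cellular automata,
identified with a matrix algebra over $K[G]$. The converse, which is the longest step, combines the chain condition
with a second inverse limit argument \cite[Lemma~5.2]{ccp}. Uncountable groups are treated separately.
\par
We take annihilators instead in the free module $V \cong K[G]^{\dim A}$ of linear forms that depend on finitely many
sites. The point is that $A^G$ is the \emph{full} algebraic dual of $V$. A configuration satisfying a given system of
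linear equations and violating a further one is therefore just a linear form on $V$,
and there is no need to assemble it from finite patterns.
This removes both inverse limit arguments, and the three conditions become three ways of saying that $V$ is Noetherian.
\par
The duality itself is not ours. For vector spaces it goes back to Lefschetz \cite[Chapter~II]{lefschetz}.
It underlies Oberst's theory of multidimensional linear systems \cite{oberst} and, in Pontryagin's form,
the work of Kitchens and Schmidt \cite{ks, schmidt}. Bartholdi \cite{bartholdi} applied it to linear cellular automata.
The closest earlier argument is due to Elek \cite[Section~6 and Lemma~8.1]{elek}, who, for $K = \mathbb{F}_2$ and
finitely generated amenable $G$, deduced (a) $\implies$ (b) from Pontryagin duality.
Our proof of that implication is essentially his, with linear algebra in place of Pontryagin duality.
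What we add is that one formula, computing the finite type approximations of a subshift (Lemma~\ref{l:subshift}),
gives all the implications at once, over every field and every group.
It also recovers the chain criterion for a single subshift \cite[Theorem~1.1]{ccp}.

\begin{corollary}
\label{c:dcc}
If a linear subshift $\Sigma \subset A^G$ is of finite type, then each decreasing sequence of linear subshifts
with intersection $\Sigma$ is eventually constant. For countable $G$, the converse holds.
\end{corollary}

We next turn to dynamics. A \emph{linear cellular automaton} on $A^G$ is a map $\tau \colon A^G \to A^G$ of the form
$\tau(x)(g) = \mu((g^{-1}x)\vert_M)$, with $M \subset G$ finite and $\mu \colon A^M \to A$ linear.
If $\tau$ maps a linear subshift $\Sigma$ into itself, its restriction $\tau \colon \Sigma \to \Sigma$ is also called
a linear cellular automaton. Its \emph{limit set} is $\Omega(\tau) \coloneqq \bigcap_{n \geq 0} \tau^n(\Sigma)$,
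and it is \emph{stable} if $\Omega(\tau) = \tau^n(\Sigma)$ for some $n$.
We write $\Per(\tau)$, $\Rec(\tau)$, $\NW(\tau)$, and $\Crec(\tau)$ for its sets of periodic, recurrent,
non-wandering, and chain-recurrent points.
Thus $x \in \Crec(\tau)$ means that for each finite $F \subset G$ there is an \emph{$F$-chain at $x$}, that is,
a sequence $x = x_0, x_1, \dots, x_m = x$ in $\Sigma$, with $m \geq 1$, such that
$\tau(x_j)\vert_F = x_{j+1}\vert_F$ for $0 \leq j < m$.

\begin{theorem}
\label{t:limit}
For any group $G$, any linear subshift $\Sigma \subset A^G$, and any linear cellular automaton
$\tau \colon \Sigma \to \Sigma$:
\begin{enumerate}[\rm (i)]
\item the limit set $\Omega(\tau)$ is a linear subshift;
\item $\tau$ maps $\Omega(\tau)$ onto itself;
\item $\Per(\tau) \subset \Rec(\tau) \subset \NW(\tau) \subset \Crec(\tau) \subset \Omega(\tau)$;
\item $\tau$ is stable whenever $\Omega(\tau)$ is of finite type;
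\item $\tau$ is stable whenever $\Omega(\tau)$ has finite dimension.
\end{enumerate}
\end{theorem}

In \cite[Theorem~1.5 and Corollary~1.6]{ccp} this is stated under the assumption that $G$ is finitely generated
or that $\Sigma$ is linear-sofic, and the proof goes through space-time inverse systems.
\par
Call $\tau$ \emph{nilpotent} if $\tau^n(\Sigma) = \{0\}$ for some $n$, and \emph{pointwise nilpotent} if each
$x \in \Sigma$ is sent to $0$ by some power of $\tau$.
Call $\Sigma$ \emph{topologically transitive} if, for all nonempty open $U, U' \subset \Sigma$, some $G$-translate
of $U$ meets $U'$. Topologically mixing subshifts over infinite groups have this property.

\begin{theorem}
\label{t:nilpotent}
In the setting of Theorem~\ref{t:limit}, the following are equivalent:
\begin{enumerate}[\rm (a)]
\item $\tau$ is nilpotent;
\item $\tau$ is pointwise nilpotent;
\item $\Omega(\tau) = \{0\}$.
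\end{enumerate}
If $\Sigma$ is topologically transitive, they are also equivalent to each of:
\begin{enumerate}[\rm (a)]
\setcounter{enumi}{3}
\item $\tau^n(\Sigma)$ has finite dimension for some $n$;
\item $\Omega(\tau)$ has finite dimension.
\end{enumerate}
\end{theorem}

This contains \cite[Theorems~1.8 and~1.9, Corollary~1.10]{ccp}, where (b) $\implies$ (a) is derived from
Baire's theorem under a mixing hypothesis. For that implication, see also Salo \cite{salo-nil} for subshifts
with finite alphabet, and Phung \cite{phung} for non-uniform linear cellular automata on full shifts.
\par
Section~\ref{s:prelim} and the first paragraph of Section~\ref{s:proofs} contain the entire proof of
Theorem~\ref{t:main}. The other statements are proved in the rest of Section~\ref{s:proofs},
and Section~\ref{s:final} gives two illustrations. No result of \cite{ccp} is used in any of the proofs.

\section{Preliminaries}
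\label{s:prelim}

\subsection{Notation}
We choose a basis of $A$ and identify $A$ with $K^d$. Modules are left modules.
For $\Sigma \subset A^G$ and $D \subset G$, put $\Sigma_D \coloneqq \{x\vert_D : x \in \Sigma\}$.
We rely on two textbook facts.
\begin{enumerate}[\rm (F1)]
\item A linear form on a subspace of a vector space $W$ extends to $W$. Hence, if $U \subset W$ is a subspace
and $w \in W \setminus U$, some linear form on $W$ vanishes on $U$ but not at $w$.
\item For $d \geq 1$, a ring $R$ is left Noetherian if and only if all submodules of $R^d$ are finitely generated,
if and only if all increasing sequences of submodules of $R^d$ are eventually constant.
\end{enumerate}

\subsection{Local linear forms}
For finite $D \subset G$, let $V_D$ be the space of maps $x \mapsto \lambda(x\vert_D)$ on $A^G$,
where $\lambda \colon A^D \to K$ is linear. The space $V \coloneqq \bigcup_D V_D$ of \emph{local linear forms}
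is a $K[G]$-module for the action
\[
(g\ell)(x) \coloneqq \ell(g^{-1}x).
\]
Let $e_i(x)$ denote the $i$-th coordinate of $x(1_G)$, for $1 \leq i \leq d$.
Then $(ge_i)(x)$ is the $i$-th coordinate of $x(g)$, so the forms $ge_i$ are a $K$-basis of $V$.
In other words, $V \cong K[G]^d$.
Moreover, assigning a scalar to each $ge_i$ is the same as choosing a configuration. Thus
\begin{equation}
\label{e:dual}
\text{every linear form on $V$ is $\ell \mapsto \ell(x)$ for a unique $x \in A^G$.}
\end{equation}

\subsection{Annihilators}
For $X \subset A^G$ and $N \subset V$, put
\[
X^\perp \coloneqq \{\ell \in V : \ell(x) = 0 \text{ for all } x \in X\}, \qquad
N^\perp \coloneqq \{x \in A^G : \ell(x) = 0 \text{ for all } \ell \in N\}.
\]
Both operations reverse inclusions. If $X$ is $G$-invariant, then $X^\perp$ is a submodule.
If $N$ is a submodule, then $N^\perp$ is a linear subshift, because local linear forms are locally constant.

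\begin{lemma}
\label{l:module}
Every vector subspace $N \subset V$ satisfies $(N^\perp)^\perp = N$.
\end{lemma}

\begin{proof}
Clearly $N \subset (N^\perp)^\perp$. If $\ell \in V \setminus N$, then (F1) and \eqref{e:dual} provide
$x \in N^\perp$ with $\ell(x) \neq 0$.
\end{proof}

For a submodule $N \subset V$ and a finite $D \subset G$, let $N_D$ be the submodule generated by $N \cap V_D$.

\begin{lemma}
\label{l:subshift}
Let $\Sigma \subset A^G$ be a linear subshift and let $N \coloneqq \Sigma^\perp$. Then
\[
\Sigma = N^\perp \qquad \text{and} \qquad \Sigma(D,\Sigma_D) = (N_D)^\perp \ \text{ for all finite } D \subset G.
\]
\end{lemma}

\begin{proof}
The elements of $N \cap V_D$ correspond to the linear forms on $A^D$ vanishing on the subspace $\Sigma_D$.
So (F1) gives, for all $x \in A^G$,
\begin{equation}
\label{e:local}
x\vert_D \in \Sigma_D \iff \ell(x) = 0 \text{ for all } \ell \in N \cap V_D.
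\end{equation}
As $\Sigma$ is closed, $x \in \Sigma$ if and only if $x\vert_D \in \Sigma_D$ for all finite $D$.
Letting $D$ vary in \eqref{e:local} thus gives the first identity.
Now fix $D$ and apply \eqref{e:local} to all the translates $g^{-1}x$. We find that $x \in \Sigma(D,\Sigma_D)$
if and only if $(g\ell)(x) = 0$ for all $g \in G$ and $\ell \in N \cap V_D$. These forms $g\ell$ span $N_D$.
\end{proof}

\begin{proposition}
\label{p:sft}
With the same notation, a finite set $D \subset G$ is a memory set for $\Sigma$ if and only if $N = N_D$.
Hence $\Sigma$ is of finite type if and only if the module $\Sigma^\perp$ is finitely generated.
\end{proposition}

\begin{proof}
If $\Sigma = \Sigma(D,P)$, then $\Sigma_D \subset P$, so that
$\Sigma \subset \Sigma(D,\Sigma_D) \subset \Sigma(D,P) = \Sigma$.
Therefore, by Lemma~\ref{l:subshift} and then Lemma~\ref{l:module},
\[
D \text{ is a memory set} \iff \Sigma = \Sigma(D,\Sigma_D) \iff N^\perp = (N_D)^\perp \iff N = N_D.
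\]
The last assertion follows, since each $V_D$ is finite-dimensional and each finite subset of $V$ lies in some $V_D$.
\end{proof}

\section{Proofs}
\label{s:proofs}

\subsection*{Proof of Theorem \ref{t:main}}
By Lemmas~\ref{l:module} and~\ref{l:subshift}, the map $\Sigma \mapsto \Sigma^\perp$ is an inclusion-reversing
bijection from the linear subshifts of $A^G$ onto the submodules of $V \cong K[G]^d$, with inverse $N \mapsto N^\perp$.
So (c) says that all increasing sequences of submodules are eventually constant and,
by Proposition~\ref{p:sft}, (b) says that all submodules are finitely generated.
Both are equivalent to (a) by (F2).
The final assertion follows because (a) does not involve $A$, and (b) is trivial for $A = \{0\}$. \hfill $\Box$

\subsection*{Proof of Corollary \ref{c:dcc}}
Let $(\Sigma_n)_{n \in \N}$ be any decreasing sequence of linear subshifts.
The increasing union $\bigcup_n \Sigma_n^\perp$ is a submodule, and its annihilator is $\bigcap_n \Sigma_n$
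by Lemma~\ref{l:subshift}. Lemma~\ref{l:module} then gives
\begin{equation}
\label{e:union}
\Big(\bigcap_n \Sigma_n\Big)^\perp = \bigcup_n \Sigma_n^\perp.
\end{equation}
If $\Sigma = \bigcap_n \Sigma_n$ is of finite type, the left-hand side is finitely generated.
It therefore equals $\Sigma_n^\perp$ for all large $n$, and $\Sigma_n = \Sigma$ for these $n$.
\par
Conversely, let $G$ be the union of an increasing sequence of finite sets $D_n$, and let $N \coloneqq \Sigma^\perp$.
The linear subshifts of finite type $\Sigma(D_n,\Sigma_{D_n}) = (N_{D_n})^\perp$ decrease and have intersection
$N^\perp = \Sigma$. If this sequence is eventually constant, then $\Sigma$ is one of its terms. \hfill $\Box$

\subsection*{Proof of Theorem \ref{t:limit}}
We keep the name $\tau$ for a linear cellular automaton on $A^G$ extending $\tau$.
It is continuous and $G$-equivariant, and $\ell \circ \tau \in V$ for all $\ell \in V$.
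We first reprove the closed image property \cite[Theorem~4.1]{ccp}, which for full shifts is in \cite{cc}.

\begin{lemma}
\label{l:image}
If $X \subset A^G$ is a linear subshift, then so is $\tau(X)$.
\end{lemma}

\begin{proof}
It is enough to show that $(\tau(X)^\perp)^\perp \subset \tau(X)$. Let $y \in (\tau(X)^\perp)^\perp$ and consider the rule
\[
\nu + \ell \circ \tau \longmapsto \ell(y) \qquad (\nu \in X^\perp,\ \ell \in V).
\]
If $\nu + \ell \circ \tau = 0$, then $\ell$ vanishes on $\tau(X)$, so $\ell(y) = 0$.
The rule thus defines a linear form on a subspace of $V$.
By (F1) and \eqref{e:dual}, this form is evaluation at some $x \in A^G$.
Taking $\ell = 0$ gives $x \in (X^\perp)^\perp = X$.
Taking $\nu = 0$ gives $\ell(\tau(x)) = \ell(y)$ for all $\ell \in V$, that is, $\tau(x) = y$.
\end{proof}

Write $\Omega \coloneqq \Omega(\tau)$. By the lemma, the sets $\tau^n(\Sigma)$ form a decreasing sequence of linear
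subshifts. This proves (i), and (iv) follows from Corollary~\ref{c:dcc}. Moreover, by \eqref{e:union},
\begin{equation}
\label{e:omega}
\text{$\ell \in V$ vanishes on $\Omega$} \iff \text{$\ell$ vanishes on $\tau^n(\Sigma)$ for all large $n$.}
\end{equation}
\par
(ii) Applying \eqref{e:omega} to $\ell$ and to $\ell \circ \tau$ shows that $\ell$ vanishes on $\Omega$
if and only if it vanishes on $\tau(\Omega)$. Both sets are linear subshifts, so they are equal by Lemma~\ref{l:subshift}.
\par
(iii) The first two inclusions hold by definition. Let $x \in \NW(\tau)$ and let $F \subset G$ be finite.
The set $U$ of all $y \in \Sigma$ with $y\vert_F = x\vert_F$ and $\tau(y)\vert_F = \tau(x)\vert_F$ is a
neighborhood of $x$. So there are $y \in U$ and $m \geq 1$ with $\tau^m(y) \in U$, and
$x, \tau(y), \dots, \tau^{m-1}(y), x$ is an $F$-chain at $x$. Hence $x \in \Crec(\tau)$.
\par
Now let $x \in \Crec(\tau)$ and $\ell \in \Omega^\perp$. Choose $n$ such that $\ell$ vanishes on $\tau^n(\Sigma)$,
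and a finite set $F$ such that $\ell \circ \tau^k \in V_F$ for $0 \leq k < n$.
By repeating an $F$-chain at $x$, we obtain one, say $x_0, \dots, x_m$, with $m \geq n$. Then
\[
\ell(x) = \ell(x_m) = \ell(\tau(x_{m-1})) = \dots = \ell(\tau^n(x_{m-n})) = 0.
\]
Thus $x \in (\Omega^\perp)^\perp = \Omega$.
\par
(v) We argue as for the Fitting decomposition. If $\dim \Omega < \infty$, then $\tau\vert_\Omega$ is invertible by (ii),
and its inverse is a polynomial in $\tau\vert_\Omega$ by the Cayley--Hamilton theorem.
So there is $q \in K[t]$ such that $\sigma \coloneqq \Id - \tau \circ q(\tau)$ vanishes on $\Omega$.
By \eqref{e:omega}, the $d$ forms $e_i \circ \sigma$ all vanish on $\tau^n(\Sigma)$ for some $n$.
By equivariance, so does $\sigma$. This means that $\tau^n = \tau^{n+1} \circ q(\tau)$ on $\Sigma$.
As $q(\tau)(\Sigma) \subset \Sigma$, we get $\tau^n(\Sigma) = \tau^{n+1}(\Sigma)$, and so $\Omega = \tau^n(\Sigma)$.
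\hfill $\Box$

\subsection*{Proof of Theorem \ref{t:nilpotent}}
Condition (a) clearly implies all the others, and (d) implies (e).
The implication (c) $\implies$ (a) follows from Theorem~\ref{t:limit}(v).
\par
To prove (b) $\implies$ (a), suppose that $\tau$ is not nilpotent.
By equivariance, for each $n$ one of the forms $e_i \circ \tau^n$ has a nonzero class $v_n$ in $V/\Sigma^\perp$.
Some linear form on the span of the $v_n$ is nonzero at $v_n$ for infinitely many $n$.
Indeed, if the span has finite dimension, one of the coordinate forms with respect to a basis will do.
Otherwise, extract a basis from the $v_n$ and send all its members to $1$.
By (F1) and \eqref{e:dual}, this form is evaluation at some $x \in (\Sigma^\perp)^\perp = \Sigma$.
Then $\tau^n(x) \neq 0$ for infinitely many $n$, so (b) fails.
\par
Finally, assume (e) and let $\Sigma$ be topologically transitive.
By Theorem~\ref{t:limit}(v), we have $\Omega(\tau) = \tau^n(\Sigma)$ for some $n$.
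As this space is finite-dimensional, restriction to some finite $F \subset G$ is injective on it. The set
\[
\{x \in \Sigma : \tau^n(x) = 0\} = \{x \in \Sigma : \tau^n(x)\vert_F = 0\}
\]
is thus nonempty, $G$-invariant, and both open and closed in $\Sigma$.
By transitivity its complement in $\Sigma$ is empty, which is (a). \hfill $\Box$

\section{Examples and final remarks}
\label{s:final}

\subsection{Polycyclic-by-finite groups}
Hall \cite{hall} proved that the group algebra of a polycyclic-by-finite group is one-sided Noetherian.
Such groups are therefore of $K$-linear Markov type, as noted in \cite[Corollary~1.4]{ccp}.
Proposition~\ref{p:sft} also describes the memory sets of a linear subshift $\Sigma$:
they are the finite sets that contain the supports of a generating family of $\Sigma^\perp$.

\subsection{Constant configurations}
Let $\Sigma \subset K^G$ be the line of constant configurations.
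Its annihilator $N$ is the augmentation ideal of $K[G]$.
If a finite set $D$ generates a proper subgroup $H$ of $G$, then $N_D$ lies in the kernel of the natural map
$K[G] \to K[G/H]$, whereas $N$ does not.
So $\Sigma$ is not of finite type when $G$ is not finitely generated
(cf.\ \cite[Lemma~1]{salo} and \cite[Corollary~2.5]{ccp}).
A finite-dimensional limit set, such as that of the identity map of $\Sigma$, can thus fail to be of finite type.
This is why we proved part (v) of Theorem~\ref{t:limit} directly, whereas in \cite{ccp} it is deduced from part (iv).

\end{document}
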